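\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{definition}
\newtheorem{IntroDef}[IntroThm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sW}{\mathcal W}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\BSL}{\operatorname{BSL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\BM}{{\operatorname{B.M.}}}
\newcommand{\red}{{\rm red}}
\newcommand{\sgn}{{\rm sgn}}

\begin{document}

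\title[Atiyah-Bott localization by linear projection]{Atiyah-Bott localization in Witt cohomology by linear projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Levine's localization theorems for equivariant Borel-Moore homology with twisted Witt-sheaf coefficients. The groups are $\SL_2^n$ and the normalizer $N^n$ of its diagonal torus. For an $N^n$-scheme embedded in $\P(V)$, projection from the weight zero subspace shows that the product of the non-zero weights of $V$ annihilates the kernel and cokernel of the push-forward from the torus-fixed locus. The proofs use no classification of homogeneous spaces, no spectral sequence and no computation of the cohomology of $BN$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

When a torus acts on a space, the equivariant cohomology is carried by the fixed points once a product of weights has been inverted \cite{AB}. Thomason \cite{Thomason} and Edidin-Graham \cite{EG} proved the corresponding results for $K$-theory and Chow groups. In the cohomology of the Witt sheaf $\sW$ every line bundle has Euler class zero, so for a torus the statement is empty. Levine \cite{LevineAB} found that it survives if the torus is replaced by $\SL_2^n$, or by the normalizer of the diagonal torus of $\SL_2^n$. We give simpler proofs of his localization theorems, in their original generality. The main observation is that the vanishing which rules out tori also does all the geometric work for the normalizer.

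Throughout, $k$ is a field of characteristic $\neq2$ and representations are finite dimensional. For a smooth linear algebraic group $G$ over $k$, the objects of $\Sch^G/k$ are, as in \cite[\S1]{LevineAB}, the $G$-schemes having an equivariant locally closed immersion into the space of lines $\P(V)$ of some representation $V$. Let $T_1\subset\SL_2$ be the diagonal torus, and put
\[
\sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad N=T_1\amalg\sigma T_1,\qquad T_n=T_1^n\subset N^n\subset \SL_2^n.
\]
Write $F$ for the standard representation of $\SL_2$ and $F_i$ for that of the $i$th factor of $\SL_2^n$. Their Euler classes are $e\in H^2(\BSL_2,\sW)$ and $e_i\in H^2(\BSL_2^n,\sW)$. We keep these names after restricting to $N$ and $N^n$.

The theorem for $G=\SL_2^n$ has a hypothesis on orbits. Here $X_\red$ is partitioned into finitely many reduced, locally closed, $G$-stable subschemes $X_\alpha$ having geometric quotients $\pi_\alpha\colon X_\alpha\to G\backslash X_\alpha$ of finite type over $k$. An \emph{orbit} is a fiber $O=\pi_\alpha^{-1}(z)$ over a point $z$, which need not be closed, and $k_O:=k(z)$.

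\begin{IntroDef}
An action of $G=\SL_2^n$ is \emph{localizing} if every orbit $O$ of positive dimension has an equivariant $k_O$-morphism to some $G_{k_O}/H$, where $H$ is a maximal parabolic subgroup or is $k_O$-conjugate to one of the subgroups $G_{ij}=\{g\mid g_i=g_j\}$, $i\neq j$.
\end{IntroDef}

\begin{IntroThm}[The group $\SL_2^n$: Theorem~\ref{thm:SL}]\label{intro:SL}
Let $G=\SL_2^n$, let $X\in\Sch^G/k$ have a localizing action, and let $\sL$ be a $G$-linearized invertible sheaf on $X$. Put $e_*=\prod_ie_i\cdot\prod_{i<j}(e_i-e_j)$. The inclusion $i\colon X^G\to X$ gives an isomorphism
\[
i_*\colon H^\BM_{G,*}(X^G,\sW(i^*\sL))[1/e_*]\xrightarrow{\sim}H^\BM_{G,*}(X,\sW(\sL))[1/e_*],
\]
and $H^\BM_{G,*}(X^G,\sW(i^*\sL))\cong H^\BM_*(X^G,\sW(i^*\sL))\otimes_{W(k)}W(k)[e_1,\ldots,e_n]$.
\end{IntroThm}

The theorem for $N^n$ has no such hypothesis, and is the hardest of the three in \cite{LevineAB}. It asserts that localization holds after inverting some non-zero homogeneous integral polynomial. We obtain it with an explicit polynomial. For a character $\chi=(m_1,\ldots,m_n)$ of $T_n$, put $\chi(e)=\sum_im_ie_i$. For a representation $V$ of $N^n$, put
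\[
P_V=\prod_{\chi\neq0}\chi(e)^{\dim V_\chi}\in\Z[e_1,\ldots,e_n],
\]
where $V_\chi$ is the weight space. This is non-zero and homogeneous.

\begin{IntroThm}[The group $N^n$: Theorem~\ref{thm:Nn}]\label{intro:Nn}
Let $X$ be an $N^n$-stable locally closed subscheme of $\P(V)$, and let $\sL$ be an $N^n$-linearized invertible sheaf on $X$. Then $P_V$ annihilates the kernel and cokernel of
\[
i_*\colon H^\BM_{N^n,*}(X^{T_n},\sW(i^*\sL))\to H^\BM_{N^n,*}(X,\sW(\sL)).
\]
In particular, $i_*$ becomes an isomorphism when $P_V$ is inverted.
\end{IntroThm}

For $n=1$, part of the fixed locus can be discarded.

\begin{IntroDef}
For $X\in\Sch^N/k$, let $X^{T_1}_N$ be the union of the $\sigma$-stable irreducible components of $X^{T_1}$. The action is \emph{semi-strict} if each of the other irreducible components $Z$ satisfies $Z\cap\sigma Z=\emptyset$.
\end{IntroDef}

\begin{IntroThm}[The group $N$: Theorem~\ref{thm:N}]\label{intro:N}
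Let $X\in\Sch^N/k$ have a semi-strict action, and let $\sL$ be an $N$-linearized invertible sheaf on $X$. For a suitable integer $M>0$, there is an isomorphism
\[
i_*\colon H^\BM_{N,*}(X^{T_1}_N,\sW(i^*\sL))[1/Me]\xrightarrow{\sim} H^\BM_{N,*}(X,\sW(\sL))[1/Me].
\]
\end{IntroThm}

Our $M$ is explicit and divides the one found in \cite{LevineAB}; see Remark~\ref{rem:M}.

Levine's proof for $N^n$ \cite[\S7]{LevineAB} stratifies $X$ so that quotients exist, and passes to orbits by a spectral sequence. It then sorts the one-dimensional homogeneous spaces over arbitrary fields into four types and finds a vanishing Euler class for each. These classes are evaluated with the results of \cite{LevineBG} on $H^*(BN,\sW)$ and on the rank two bundles over $BN$, which rest in turn on a calculation of trace forms. D'Angelo \cite{DAngelo} extends the theorem for $N$ to other $\SL$-oriented theories, and Yang-Zhao \cite{YZ} adapt the method to oriented theories.

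The work closest to ours is that of Haution \cite{Haution}, who avoids stratifications altogether. For a linearly reductive normal subgroup $C$ of a group acting on an affine scheme, he cuts out the $C$-fixed locus by an equivariant section of a representation without $C$-invariants. Jouanolou's trick then gives localization after inverting the top Pontryagin classes of such representations. Taking $C=T_n$ and adding Levine's Euler class calculations is a second route to the theorem for $N^n$.

We follow the same strategy of finding one representation whose Pontryagin class vanishes off the fixed locus, and shorten both of its steps. First, in Witt cohomology a line subbundle is as good as a nowhere vanishing section, and the projection $X\setminus X^{T_n}\to\P(V/V^{T_n})$ supplies one at no cost. So neither an affine replacement nor an existence theorem for sections is needed. Second, the Pontryagin classes of all representations of $N^n$ follow from the rule for tensoring with a rank two bundle, because the $F_i$ and the characters generate the representation ring. So no calculation on $BN$ is needed. Beyond the formal properties of the theory, our only input is Ananyevskiy's splitting principle, which is also used in \cite{LevineAB}. For $\SL_2^n$ the gain is more modest: the geometry is Levine's, and we replace his two spectral sequences by a noetherian induction and a Gysin sequence.

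The formal properties are listed in \S\ref{sec:Formal}, and Pontryagin classes are computed in \S\ref{sec:Pont}. Theorem~\ref{intro:SL} is proved in \S\ref{sec:SL}, and Theorems~\ref{intro:Nn} and~\ref{intro:N} in \S\ref{sec:N}; these two sections are independent of each other. In \S\ref{sec:Bott} we recall how the residue formula follows.

\section{Equivariant Witt cohomology and Borel-Moore homology}\label{sec:Formal}

Cohomology and Borel-Moore homology are the theories, in the sense of \cite{DJK}, represented by the Eilenberg-MacLane spectrum of $\sW$. Choose open subschemes $E_jG$ of representations of $G$, with free action, quasi-projective quotient $B_jG$, and complement of codimension tending to infinity. The equivariant groups of $Y\in\Sch^G/k$ are the limits over $j$ of the groups of $Y\times^GE_jG$, homology being taken relative to $B_jG$. We abbreviate
\[
H^a_G(Y)=H^a_G(Y,\sW),\quad H^a(BG)=H^a_G(\Spec k),\quad H^G_a(Y)=H^\BM_{G,a}(Y,\sW(\sL)),
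\]
where $\sL$ is fixed and is pulled back as needed. We omit $G$ when it is trivial.

Over a perfect field, Borel-Moore homology is computed by the Rost-Schmid complex. Hence the system defining $H^G_a(Y)$ is eventually constant, its limit is independent of the choices, and $H^G_a(Y)=0$ for $a>\dim Y$ \cite[\S1]{DM}. The standard properties (W1)--(W4) below \cite{DJK,DM} therefore hold equivariantly. They also hold over an imperfect field of characteristic $p$: the odd integer $p$ is a unit in $W(\mathbb F_p)$, so passing to the perfect closure changes none of the groups \cite[\S2.1]{EK}.

\begin{itemize}
\item[(W1)] The ring $H^*_G(Y)$ is contravariant in $Y$, and its even part is commutative. It acts on $H_*^G(Y)$ by cap product, and $H^*(BG)$ acts through pull-back.
\item[(W2)] A closed immersion $i\colon Z\to Y$ in $\Sch^G/k$ with complement $U$ gives an exact sequence of $H^{2*}(BG)$-modules
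\[
\cdots\to H^G_{*+1}(U)\to H^G_*(Z)\xrightarrow{i_*}H^G_*(Y)\to H^G_*(U)\to\cdots.
\]
In particular $H_*^G(Y_\red)=H_*^G(Y)$.
\item[(W3)] Up to the usual shifts and twists, pull-back to a torsor under a vector bundle is an isomorphism, the equivariant groups of a $G$-torsor are the ordinary groups of its base, and homology agrees with cohomology on smooth schemes.
\item[(W4)] A linearized bundle $E$ of rank $r$ has a natural Euler class $e(E)\in H^r_G(Y,\sW(\det^{-1}E))$, multiplicative in exact sequences. In the sequence (W2) for the zero section of $E$ (the \emph{Gysin sequence}), the push-forward is multiplication by $e(E)$. On a smooth scheme, $e(L)=0$ for every line bundle $L$ \cite{LevineEnum}; see also \cite[\S7]{AnanSL}.
\end{itemize}

An \emph{$\SL_2$-bundle} is a rank two bundle with trivialized determinant. We use the splitting principle in the following form.
\begin{itemize}
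\item[(W5)] Let $E$ be a vector bundle on a smooth scheme $B$. There is a morphism of smooth schemes $\pi\colon B'\to B$ such that $\pi^*\colon H^*(B)\to H^*(B')$ is injective and $\pi^*E$ is a direct sum of $\SL_2$-bundles and at most one trivial line bundle.
\end{itemize}
When $\det E$ is trivial, this is Ananyevskiy's theorem \cite[\S9]{Anan}. In general one first pulls back to the complement of the zero section of $\det E$. That pull-back is injective by the Gysin sequence, since $e(\det E)=0$.

We say that $c\in H^{2d}(BG)$ \emph{vanishes on} $Y$ if its image in $H^{2d}_G(Y)$ is zero. It then vanishes on every scheme with an equivariant morphism to $Y$.

\begin{lemma}\label{lem:Criterion}
Let $i\colon Z\to X$ be a closed immersion in $\Sch^G/k$ with complement $U$, and take $c\in H^{2d}(BG)$.\\[3pt]
1. If $c$ vanishes on $U$, it annihilates the kernel and cokernel of $i_*\colon H^G_*(Z)\to H^G_*(X)$.\\[2pt]
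2. Suppose that every non-empty reduced $G$-stable closed subscheme $Y\subset U$ has a non-empty $G$-stable open subscheme $Y'$ on which $c$ vanishes. Then $i_*$ becomes an isomorphism when $c$ is inverted.
\end{lemma}

\begin{proof}
In (1), $c$ annihilates $H^G_*(U)$ by (W1), and we apply (W2). In (2), part (1) gives $H^G_*(Y\setminus Y')[1/c]\cong H^G_*(Y)[1/c]$. By noetherian induction $H^G_*(U)[1/c]=0$, and we apply (W2) again.
\end{proof}

The next lemma is well known for smooth schemes \cite{PW,Anan}.

\begin{lemma}\label{lem:Trivial}
If $\SL_2^n$ acts trivially on $Y$ and $\sL$, then $H_*^{\SL_2^n}(Y)=H_*(Y)[e_1,\ldots,e_n]$. If $Y$ is also smooth, then $H^*_{\SL_2^n}(Y)=H^*(Y)[e_1,\ldots,e_n]$. In particular, $H^*(\BSL_2^n)=W(k)[e_1,\ldots,e_n]$.
\end{lemma}

\begin{proof}
First let $G=\SL_2$. Taking the first column makes $G$ an equivariant $\G_a$-torsor over $F\setminus\{0\}$, and $Y\times G$ is a $G$-torsor over $Y$. By (W3), the Gysin sequence of $Y\times F$ thus reads
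\[
\cdots\to H^G_{a+2}(Y)\xrightarrow{e}H^G_a(Y)\to H_a(Y)\to\cdots,
\]
where the second map forgets the action. That map is split by pull-back along $Y\times B_jG\to Y$. So multiplication by $e$ is injective and $H^G_a(Y)=H_a(Y)\oplus e\cdot H^G_{a+2}(Y)$. These groups are zero for $a>\dim Y$, and descending induction on $a$ settles the case $n=1$. For general $n$, apply this to $Y\times B_j(\SL_2^{n-1})$ with $j\gg0$ and use induction on $n$. The statement for cohomology follows by (W3).
\end{proof}

\section{Pontryagin classes of representations}\label{sec:Pont}

Let $E$ be a bundle of rank $r$ and $A$ an $\SL_2$-bundle on a smooth scheme $B$. Take a local frame $x_1,\ldots,x_r$ of $E$ and a local frame $u,v$ of $A$ with $u\wedge v=1$. The lexicographically ordered frame
\begin{equation}\label{eqn:Frame}
x_1\otimes u,\ x_1\otimes v,\ \ldots,\ x_r\otimes u,\ x_r\otimes v
\end{equation}
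gives a generator of $\det(E\otimes A)$, and other choices multiply it by the square of a unit. These generators therefore identify $\sW(\det^{-1}(E\otimes A))$ with $\sW$, and we regard $e(E\otimes A)$ as an element of $H^{2r}(B)$. An odd permutation of the frame would multiply this element by $\langle-1\rangle=-1$.

Let an auxiliary copy of $\SL_2$ act trivially on $B$ and $E$, and write $t$ for the Euler class of its standard representation $F$. Using Lemma~\ref{lem:Trivial}, define
\[
q_E(t):=e(E\otimes F)\in H^{2r}_{\SL_2}(B)\subset H^{2*}(B)[t].
\]
This depends only on the isomorphism class of $E$ and commutes with pull-back. Up to sign conventions it is the Pontryagin polynomial of $E$.

The following facts are essentially known. See \cite[\S7]{AnanSL} for the sum formula, \cite[\S9]{LevineBG} for tensor products, and \cite{DF} for the ternary law that appears in the proof. We give a direct argument.

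\begin{proposition}\label{prop:Pont}
1. If $0\to E'\to E\to E''\to0$ is exact, then $q_E=q_{E'}q_{E''}$.\\[2pt]
2. If $L$ is a line bundle, then $q_L(t)=t$.\\[2pt]
3. If $A$ is an $\SL_2$-bundle with Euler class $a$, then $q_{E\otimes A}(t)=q_E(t+a)\,q_E(t-a)$.
\end{proposition}

\begin{proof}
For (1), use frames of $E$ that extend frames of $E'$, and apply (W4). For (2), we may assume by (W5) that $L$ is trivial, and then this is the definition of $t$.

Both sides of (3) are multiplicative in $E$. By (W5), it suffices to treat $E=\sO$ and the case of an $\SL_2$-bundle. By Lemma~\ref{lem:Trivial}, there are unique homogeneous polynomials $f$ and $g$ over $W(k)$, of degrees $2$ and $4$, with
\[
e(F_1\otimes F_2)=f(e_1,e_2),\qquad e((F_1\otimes F_2)\otimes F_3)=g(e_1,e_2,e_3).
\]
Pulling back to frame bundles, we get the same formulas for arbitrary $\SL_2$-bundles in place of the $F_i$.

Taking the first bundle to be trivial gives $f(0,t)=t^2$. Exchanging the two factors transposes two of the four vectors \eqref{eqn:Frame}, so $f(a,t)=-f(t,a)$. The bundle $A\otimes A$ has the line bundle $\det A$ as a quotient, so $f(t,t)=0$. These three identities determine the three coefficients of $f$, and
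\begin{equation}\label{eqn:Rank2}
q_A(t)=f(a,t)=t^2-a^2.
\end{equation}
This is (3) for $E=\sO$.

By (1), \eqref{eqn:Rank2} and (W5), the polynomial $q_E$ of any rank four bundle is even in $t$. So $g$ is even in its last variable. Exchanging two of the three factors permutes the eight vectors \eqref{eqn:Frame} by two transpositions, so $g$ is symmetric. Therefore
\[
g(b,a,t)=\alpha(a^4+b^4+t^4)+\beta(a^2b^2+a^2t^2+b^2t^2)
\]
with $\alpha,\beta\in W(k)$. Taking the first bundle to be trivial gives $g(0,a,t)=q_{A\oplus A}(t)=(t^2-a^2)^2$. Thus $\alpha=1$ and $\beta=-2$, that is,
\[
g(b,a,t)=\bigl((t+a)^2-b^2\bigr)\bigl((t-a)^2-b^2\bigr).
\]
This is (3) for an $\SL_2$-bundle $E$ with Euler class $b$.
\end{proof}

Taking $B=Y\times^GE_jG$ with $j\gg0$, we obtain $q_E\in H^{2*}_G(Y)[t]$, with the same properties, for a linearized bundle $E$ on a smooth $Y\in\Sch^G/k$. In particular this applies to representations.

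\begin{corollary}\label{cor:Vanish}
For every representation $E$ of $G$, the class $q_E(0)$ vanishes on $\P(E)$.
\end{corollary}

\begin{proof}
On $\P(E)$ the pull-back of $E$ has the line subbundle $\sO(-1)$. So $q_E(t)$ becomes divisible by $q_{\sO(-1)}(t)=t$.
\end{proof}

We turn to $N^n$. For $m\ge0$, let $\rho_m$ be the representation of $N$ induced from the character of $T_1$ of weight $m$. It is $k^2$, with
\begin{equation}\label{eqn:Rho}
\operatorname{diag}(s,s^{-1})\cdot(x,y)=(s^mx,s^{-m}y),\qquad \sigma\cdot(x,y)=(y,(-1)^mx).
\end{equation}
Let $\sgn$ be the non-trivial character of $N/T_1$. Then
\begin{equation}\label{eqn:Recursion}
\rho_0\cong1\oplus\sgn,\qquad\rho_1=F,\qquad \rho_m\otimes F\cong\rho_{m+1}\oplus\rho_{m-1}\quad(m\ge1),
\end{equation}
the last by the projection formula for induction.

Every representation of $N$ is a direct sum of copies of $1$, $\sgn$ and the $\rho_m$ with $m>0$. Indeed, $\sigma$ acts as an involution on the weight zero space, and a non-zero vector $v$ of weight $m>0$ spans a copy of $\rho_m$ together with $\sigma v$. These summands are absolutely irreducible. Taking isotypic components for one factor at a time, we see that every representation of $N^n$ is a direct sum of their external tensor products, and in particular is semisimple.

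\begin{proposition}\label{prop:Weights}
For every representation $E$ of $N^n$,
\[
q_E(t)=\prod_\chi(t+\chi(e))^{\dim E_\chi}\quad\text{in }H^{2*}(BN^n)[t].
\]
\end{proposition}

\begin{proof}
The formula holds for a character $L$ of $N^n/T_n$, by Proposition~\ref{prop:Pont}(2). If it holds for $E$, it holds for $E\otimes F_i$ by Proposition~\ref{prop:Pont}(3), since the two weights of $F_i$ have $\chi(e)=\pm e_i$. So it holds for all direct sums of products $L\otimes F_{i_1}\otimes\cdots\otimes F_{i_s}$.

By \eqref{eqn:Recursion} and the description of representations just given, these products span the representation ring of $N^n$. For any $E$ we thus have $E\oplus E'\cong E''$, where $E'$ and $E''$ are direct sums of such products. In the identity $q_Eq_{E'}=q_{E''}$ the polynomial $q_{E'}$ is monic, hence not a zero divisor. Cancelling it gives the formula for $E$.
\end{proof}

\section{Localization for $\SL_2^n$}\label{sec:SL}

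\begin{theorem}\label{thm:SL}
Let $G=\SL_2^n$ and let $X\in\Sch^G/k$ have a localizing action. Then $H^G_*(X^G)\cong H_*(X^G)[e_1,\ldots,e_n]$, and $i_*\colon H^G_*(X^G)[1/e_*]\to H^G_*(X)[1/e_*]$ is an isomorphism.
\end{theorem}

\begin{proof}
The group $G$ has no non-trivial character over any field, so it acts trivially on the restriction of $\sL$ to $(X^G)_\red$. The first assertion is then Lemma~\ref{lem:Trivial}.

Over any field, the quotient of $G$ by a maximal parabolic subgroup is one of the $\P(F_i)$. The hypothesis therefore says that each orbit of positive dimension maps equivariantly to $S=\P(F_i)$ or to $S=G/G_{ij}$. On $\P(F_i)$ the bundle $F_i$ has a line subbundle, so $e_i$ vanishes. On $G/G_{ij}$ the matrix $g_jg_i^{-1}$ is an equivariant isomorphism $F_i\to F_j$ of determinant one, so $e_i-e_j$ vanishes. In both cases $e_*$ vanishes on $S$.

We check the condition of Lemma~\ref{lem:Criterion}(2) for $Y\subset X\setminus X^G$. As $G$ is connected, we may shrink $Y$ to a $G$-stable open subscheme that is integral and lies in a single $X_\alpha$. Let $Q$ be the reduced closure of $\pi_\alpha(Y)$, with generic point $z$. The generic fiber $Y_z$ of $Y\to Q$ is a non-empty subscheme of the orbit $\pi_\alpha^{-1}(z)$. This orbit has positive dimension, because it contains points that are not fixed and $G$ is smooth and connected.

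We thus have an equivariant morphism $Y_z\to S$, with $S$ as above. Both this morphism and the identity expressing its equivariance extend over a non-empty open subscheme $Q'\subset Q$ \cite[Th\'eor\`eme 8.8.2]{EGA}. Hence $e_*$ vanishes on the non-empty $G$-stable open subscheme $Y\times_QQ'$ of $Y$.
\end{proof}

\section{Localization for $N^n$ and for $N$}\label{sec:N}

\begin{theorem}\label{thm:Nn}
Let $V$ be a representation of $N^n$ and $X\subset\P(V)$ an $N^n$-stable locally closed subscheme. Then $P_V$ annihilates the kernel and cokernel of $i_*\colon H^{N^n}_*(X^{T_n})\to H^{N^n}_*(X)$.
\end{theorem}

\begin{proof}
Since $T_n$ is normal in $N^n$, the quotient $E=V/V^{T_n}$ is a representation of $N^n$. Its weights are the non-zero weights of $V$, so $P_V=q_E(0)$ by Proposition~\ref{prop:Weights}. As $X\cap\P(V^{T_n})\subset X^{T_n}$, linear projection from $\P(V^{T_n})$ defines an equivariant morphism
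\[
X\setminus X^{T_n}\to\P(E).
\]
By Corollary~\ref{cor:Vanish}, $P_V$ vanishes on $X\setminus X^{T_n}$. Now apply Lemma~\ref{lem:Criterion}(1).
\end{proof}

\begin{remark}
The statement in \cite[\S7]{LevineAB} also asks that the polynomial have positive degree, and that it be non-zero in $H^*(\BSL_2^n)$ when $k$ has a real embedding. The first condition fails only if $P_V=1$, and then we use $e_1$ instead. The second holds because $\Z\to W(k)$ is injective for such $k$.
\end{remark}

Now let $n=1$ and $X\subset \P(V)$. Let $Y\subset X$ be an integral $N$-stable locally closed subscheme, not contained in $X^{T_1}$. Choose coordinates $x_i$ on $V$ of weights $w_i$, and keep only those that are not identically zero on $Y$. The kernel of the action of $T_1$ on $Y$ is $\mu_m$, where $m=m(Y)>0$ is the greatest common divisor of the remaining differences $w_i-w_j$. So $m(Y)$ takes only finitely many values. Let $M$ be their least common multiple, with $M=1$ if there is no such $Y$.

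\begin{theorem}\label{thm:N}
If the action of $N$ on $X$ is semi-strict, then $i_*\colon H^N_*(X^{T_1}_N)[1/Me]\to H^N_*(X)[1/Me]$ is an isomorphism.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:Vanish} and Proposition~\ref{prop:Weights}, $m^2e^2$ vanishes on $\P(\rho_m)$. We check the condition of Lemma~\ref{lem:Criterion}(2) for $c=M^2e^2$ and $Y\subset X\setminus X^{T_1}_N$. Take an irreducible component $C$ of $Y$. Remove the components other than $C$ and $\sigma C$, and remove $C\cap\sigma C$ if $C\neq\sigma C$. We may then assume that $Y=C\amalg\sigma C$ or that $Y$ is integral.

In the first case, sending $C$ to $[1:0]$ and $\sigma C$ to $[0:1]$ is an equivariant morphism $Y\to\P(\rho_1)$. So $e^2$ vanishes on $Y$.

In the second case, $Y$ is not contained in $X^{T_1}$. Otherwise semi-strictness would put it in a component $Z$ with $Z\cap\sigma Z=\emptyset$, whereas $\sigma Y=Y$. So $m=m(Y)$ is defined and divides $M$. Some monomial $h$ in the ratios $x_i/x_j$ of the remaining coordinates satisfies $h(\operatorname{diag}(s,s^{-1})y)=s^mh(y)$. It is a unit on the dense $T_1$-stable open subscheme $Y_0$ where none of these coordinates is zero. By \eqref{eqn:Rho} and the relation $\sigma^2=-1$,
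\[
y\mapsto[h(y):h(\sigma y)]
\]
is an equivariant morphism $Y_0\cap\sigma Y_0\to\P(\rho_m)$. So $m^2e^2$ vanishes on $Y_0\cap\sigma Y_0$.
\end{proof}

\begin{remark}\label{rem:M}
In \cite[\S8]{LevineAB} the integer to be inverted is a least common multiple over the one-dimensional orbits. An irreducible orbit on which $T_1$ acts with kernel $\mu_m$ contributes $m$ or $2m$, according to its type. For $Y$ as in the definition of $M$, the orbit through the generic point of $Y$ is irreducible, with $m=m(Y)$. So our $M$ divides Levine's.
\end{remark}

\section{The Bott residue formula}\label{sec:Bott}

For completeness we record the usual consequence. The deduction is that of \cite[\S9]{LevineAB}, where the representation $E_j$ below is called the generic representation type. A twisted class is called invertible if its square is.

\begin{corollary}
Let $i\colon Z\to X$ be the closed immersion in Theorem~\ref{thm:SL}, \ref{thm:Nn} or~\ref{thm:N}, and let $c$ be $e_*$, $P_V$ or $Me$ accordingly. Suppose that $Z$ is a disjoint union of $G$-stable closed subschemes $Z_j$, and that each $i_j\colon Z_j\to X$ is a regular embedding, with normal bundle $\nu_j$. Suppose also that $Z_j$ is covered by $G$-stable open subschemes over which $\nu_j$ is equivariantly isomorphic to the pull-back of a representation $E_j$. After inverting $c\prod_je(E_j)^2$, each $e(\nu_j)$ is invertible and the inverse of $i_*$ is
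\[
x\mapsto\bigl(i_j^!(x)\cap e(\nu_j)^{-1}\bigr)_j.
\]
\end{corollary}

\begin{proof}
The class $e(\nu_j)^2-e(E_j)^2\in H^*_G(Z_j)$ is zero on each member of a cover by, say, $r$ stable open subschemes. On each approximation to the Borel construction, lift it to classes supported in the $r$ complements and multiply. This shows that its $r$th power is zero, so $e(\nu_j)$ becomes invertible. The self-intersection formula \cite[Corollary 4.2.3]{DJK} gives $i_j^!i_{j*}(y)=y\cap e(\nu_j)$, and $i_j^!i_{l*}=0$ for $l\neq j$. The displayed map is thus a left inverse of the isomorphism $i_*$.
\end{proof}

\begin{remark}
Suppose that $Z_j$ is connected. For $G=\SL_2^n$ in characteristic zero, a representation $E_j$ exists by the isotypic decomposition of $\nu_j$. For $G=N$, it exists whenever $\nu_j$ has no weight zero part, for instance when $X$ is smooth: choose frames of the positive weight spaces near $\{z,\sigma z\}$ and apply $\sigma$ to them. In that case $e(E_j)^2=\pm q_{E_j}(0)$ is a non-zero integer times a power of $e$, by Proposition~\ref{prop:Weights}, so one only has to enlarge $M$.
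\end{remark}

\end{document}
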